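# A CRAMÉR THEOREM FOR MAXIMA OF APPROXIMATELY GAUSSIAN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

The significance level of a scan for a signal of unknown location is the probability that a smooth random field exceeds a threshold $x$. When the field is a normalized sum of $n$ independent terms, we show that this probability equals the probability that a Gaussian field crosses an explicit curved boundary, up to a relative error $O((1+x)/\sqrt n)$, for all $0\le x\le c\sqrt n$. The parameter set may be any compact subset of Euclidean space and the summands may be discrete. The error and the range are of optimal order. For convex parameter sets we obtain integral formulas that extend and correct an approximation of Nardi, Siegmund and Yakir.

## 1. Introduction and summary

This paper has two aims. The first is to carry Cramér's theorem [16, Chapter VIII], with its full range and its error term, from a single sum to the maximum of a smooth field of sums. The second is to deduce explicit approximations for significance levels. Nardi, Siegmund and Yakir [15] proposed a two-term approximation for $x=o(n^{1/4})$. We determine its accuracy and replace it by formulas valid for $x=o(n^{1/2})$.

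Fix $K\ge2$. Let $Q\subset\mathbb R^d$ be compact and convex, with nonempty interior and diameter at most $K$, and let $T$ be any nonempty closed subset of $Q$. Let $X_1,\dots,X_n$ be independent centered random elements of $C^2(Q)$, whose laws may depend on $n$, and put

$$Z(t)=n^{-1/2}\sum_{u=1}^nX_u(t),\qquad R(s,t)=\mathbb E Z(s)Z(t).$$

We assume:

**(C1)** $\mathbb E\exp(\|X_u\|_{C^2}/K)\le K$ for every $u$.

**(C2)** $R(t,t)=1$ and $1-R(s,t)^2\ge|s-t|^2/K$ for all $s,t\in T$.

The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $d$ and $K$. Dots denote derivatives in $t$. We write $\phi,\Phi,\bar\Phi$ for the standard normal density, distribution function and tail.

Let $G$ be a continuous centered Gaussian field with covariance $R$. For $x\ge0$ define

$$\psi_t(h)=\log\mathbb Ee^{hZ(t)},\qquad J(t)=\sup_h\{hx-\psi_t(h)\},\qquad b(t)=\sqrt{2J(t)},$$

$$p=\mathbb P\Big(\max_TZ\ge x\Big),\qquad p_G=\mathbb P\Big(\max_T\,(G-b)\ge0\Big).$$

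Our main result, Theorem 4.11, is that under (C1) and (C2),

$$p=p_G\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\},\qquad 0\le x\le c\sqrt n. \tag{1.1}$$

To this accuracy, nonnormality enters only through the one-dimensional marginals.

To evaluate $p_G$ we add a third condition, which requires no smoothness of $\partial T$:

**(C3)** $T=Q$ contains a ball of radius $1/K$, and $\mathbb E\|X_u\|_{C^3}^2\le K$ for every $u$.

Let $\Lambda(t)$ be the covariance matrix of $\dot G(t)$ and $\phi_{\Lambda(t)}$ its density. For $y\in\mathbb R^d$, let $t=\pi(y)$ be the nearest point of $T$, let $\Pi$ be the Jacobian matrix of $\pi$ at $y$ (defined almost everywhere), and let $w=x(y-t)+\dot b(t)$. We say that a quantity has relative error $O(\varepsilon)$ if it differs from $p$ by $O(\varepsilon p)$. For $1\le x\le c\sqrt n$, Theorem 4.12 shows that

$$\int_{\mathbb R^d}\mathbb E\Big[\det\{x(I-\Pi)+(\ddot b(t)-\ddot G(t))\Pi\};\,G(t)\ge b(t)\,\Big|\,\dot G(t)=w\Big]\phi_{\Lambda(t)}(w)\,dy \tag{1.2}$$

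has relative error $O(x/\sqrt n+e^{-cx^2})$, and that the simpler expression

$$x^d\int_{\mathbb R^d}\bar\Phi(b(t))\,\phi_{\Lambda(t)}(w)\det\{I-\Pi+\Lambda(t)\Pi\}\,dy \tag{1.3}$$

has relative error $O(x/\sqrt n+x^{-2})$. If also $x\le n^{1/4}$, then

$$\frac{x^{d-1}\phi(x)}{(2\pi)^{d/2}}\bigg\{\int_Te^{-\delta}|\Lambda|^{1/2}dt+\frac1x\sqrt{\frac\pi2}\int_{\partial T}e^{-\delta}\big(|\Lambda|\langle\nu,\Lambda^{-1}\nu\rangle\big)^{1/2}dV\bigg\} \tag{1.4}$$

has relative error $O(x^4/n+x^{-2})$. Here $\delta(t)=x^2/2-\psi_t(x)$, $|\Lambda|=\det\Lambda$, $\nu$ is the outer unit normal and $dV$ is surface measure.

Section 2 describes the method. Section 3 shows that the error and the range in (1.1) cannot be improved, and that the inequality in (C2) cannot be omitted. The proofs occupy Section 4 and the Appendix. Section 5 comments on the scope of the results.

REMARKS. (i) The model of [15] is $X_u=\sqrt n\,\theta_uW_u/(\sum_v\theta_v^2)^{1/2}$, with scalar variables $W_u$, deterministic $\theta_u\ge0$ bounded in $C^4$, and convex $T$. The hypotheses there imply (C1), and (C2) for nearby points. For distant points (C2) then asks that the correlation stay away from one. That property is used tacitly in the proof of Lemma 4.5 of [15].

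(ii) The approximation in Theorem 4.9 of [15] is (1.4) with an additional factor $1-r_n^2/2\sigma_n^2$ in the first integral, where $r_n(t)=\psi_t'(x)-x=O(x^2/\sqrt n)$ and $\sigma_n\to1$. An error $o(1/x)$ is asserted for $x\to\infty$, $x=o(n^{1/4})$. Our result confirms this, as a relative error, for $x=o(n^{1/5})$. Section 3.2 shows that it can fail whenever $n^{1/5}\le x=o(n^{1/4})$, although the approximation remains correct to first order.

(iii) Saddlepoint approximations for maxima were proposed heuristically in [17]. Chamandy, Worsley, Taylor and Gosselin [5] approximated Euler characteristic densities of stationary sums with densities, at thresholds below $n^{1/4}$. They left open both higher thresholds and the accuracy of their formula as a tail probability (their Sections 4.2 and 4.4). First order moderate deviation approximations appear in [6]. For norms of sums, without smoothness assumptions, [3, 12] give the relative error $O((1+x)n^{-1/6})$ for $x\le cn^{1/6}$. For Gaussian fields the exponential accuracy of formulas like (1.2) is well known [2, 7, 21], and Section 4.5 adapts that argument to a boundary depending on $n$ and $x$.

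(iv) One ingredient is a Berry–Esseen bound of order $n^{-1/2}$ for smooth fields, Theorem 4.3. For recent work on absolute errors over rectangles see [1, 8, 11, 14]. Bounds for general rectangles involve the number of coordinates, whereas we need a bound that is free of it.

## 2. Outline of the method

**Normal approximation:** We bound $|\mathbb P(Z\le z)-\mathbb P(G\le z)|$ uniformly over all boundaries $z$. Blocks of summands of doubling size are replaced by Gaussian ones, using a randomized Lindeberg interpolation (compare [9]) and an induction of Bergström's type [4]. Only two derivatives of the distribution function are needed, so only pairs of points matter, as in the Stein kernel bound of [11]. These derivatives are controlled through the sign of the mixed partials, the fact underlying Slepian's inequality [20].

**Localization and change of measure:** We cut $T$ into cells of side $1/x$, ordered by decreasing minimum of $J$, and split the event according to the first cell in which a crossing occurs. As in [15], each piece is treated by an exponential tilt. Because of the ordering, the recentered boundaries for $Z$ and $G$ agree up to a factor $1+O(x/\sqrt n)$.

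**Comparison on a cell:** A chaining decomposition deals with the unbounded likelihood ratio without a logarithmic loss. A coupling then removes the effect of the tilt on the covariance.

**Evaluation:** We count constrained critical points of $G-b$. Writing them as zeros of the normal map of [18] treats the interior, faces and corners of $T$ together.

## 3. Examples

From now on $\kappa=x/\sqrt n$.

### 3.1. The error and the range

Let $T$ be one point and let $X_u=\pm1$ with equal probabilities. If $x\in(0,\sqrt n)$ is an atom of $Z$, successive binomial probabilities from $x$ onward have ratio at most $(1-\kappa)/(1+\kappa)$. Hence $\mathbb P(Z=x)\ge\kappa\,\mathbb P(Z\ge x)$. No approximation that is continuous in $x$ can therefore have uniform relative error $o(\kappa)$, or be uniformly asymptotically exact when $x\asymp\sqrt n$.

### 3.2. The two-term formula

Let $T=[t_0,t_1]=[1/10,1/2]$. In the model of Remark (i), let the $W_u$ be centered standard exponential variables. Let $\theta_u(t)$ be $1$, $\cos(\sqrt2t)$ or $\sin(\sqrt2t)$, each for a third of the indices. Then $R(s,t)=\{1+\cos(\sqrt2(s-t))\}/2$ and $\Lambda=1$. Conditions (C1)–(C3) and the hypotheses of [15] hold.

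The third cumulant of $Z(t)$ is a positive multiple of $n^{-1/2}\{1+\cos^3(\sqrt2t)+\sin^3(\sqrt2t)\}$, whose derivative is negative on $T$. Since $\dot J$ equals $-\partial_t\psi_t$ at the maximizing $h$, it follows that $\dot b\asymp x^2/\sqrt n$ on $T$ when $\kappa$ is small.

Suppose $n^{1/5}\le x=o(n^{1/4})$, and put $g=\dot b(t_0)$ and $b_i=b(t_i)$. Then $g\to0$, $xg\to\infty$ and $\kappa+x^{-2}=o(g^2)$. The integral $M=\int_T\phi(b)\,dt$ concentrates at $t_0$, and $M\sim\phi(b_0)/(xg)$. Formula (1.3) reads

$$x\int_T\bar\Phi(b)\phi(\dot b)\,dt+\bar\Phi(b_0)\Phi(g)+\bar\Phi(b_1)\Phi(-\dot b(t_1)),$$

and so

$$p=\phi(0)M\Big(1-\frac{g^2}2\Big)+\frac{\phi(b_0)+\phi(b_1)}{2x}+\phi(0)g^2M+o(g^2M).$$

By (4.12) below, the approximation of [15] equals

$$p_0=\phi(0)M+\frac{\phi(b_0)+\phi(b_1)}{2x}+o(g^2M).$$

Thus $p/p_0-1\sim g^2/2\asymp x^4/n\ge1/x$. Since $\delta\le0$ here, the additive error inside the braces is not $o(1/x)$ either.

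### 3.3. The nondegeneracy condition

Fix $\kappa\in(0,1)$ and $m$, and let $T=\{t_1,\dots,t_m\}\subset[0,1]$. Let $n\to\infty$ through multiples of $2^m$, and let $(s_{u1},\dots,s_{um})$ run equally often through $\{\pm1\}^m$. With independent standard exponential $E_u$ put

$$X_u(t_i)=(1+x^{-2})^{-1/2}(1+s_{ui}/x)(E_u-1),$$

and extend by Lagrange interpolation. The variance is one on $T$, and (C1) holds with an absolute $K$ for large $n$.

Let $\Sigma=\sum E_u$ and $V=\max_i\sqrt n\sum_us_{ui}E_u/\Sigma$. These are independent, and $V$ converges in law to the maximum $M$ of $m$ independent standard normal variables. For bounded $V$, the event $\max Z\ge x$ is

$$\Sigma\ge n(1+\kappa)+\frac1{2\kappa}-\frac{1+\kappa}\kappa V+o(1).$$

With $I_\kappa=\kappa-\log(1+\kappa)$, the gamma tail satisfies $\mathbb P(\Sigma\ge n(1+\kappa)+y)\sim c_\kappa n^{-1/2}e^{-nI_\kappa-\kappa y/(1+\kappa)}$. Fatou's lemma gives $\liminf\sqrt n\,e^{nI_\kappa}p\ge c'_\kappa\mathbb Ee^M$.

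On the Gaussian side, $J=nI_\kappa+O_\kappa(1)$ depends on neither $i$ nor $m$, and $b/x\to\alpha=\sqrt{2I_\kappa}/\kappa<1$. Also

$$p_G\le\mathbb E\bar\Phi(b-M_+/x)\le\bar\Phi(b)\,\mathbb Ee^{(b+1/b)M_+/x}.$$

By Jensen's inequality, $\limsup\sqrt n\,e^{nI_\kappa}p_G\le C_\kappa(1+\mathbb Ee^M)^\alpha$. Hence $\liminf_np/p_G\to\infty$ as $m\to\infty$, for every $\kappa$. Along a diagonal sequence, $x=o(\sqrt n)$ and $p/p_G\to\infty$.

## 4. Proofs in detail

Until the proof of Theorem 4.11 the set $T$ is finite. No constant depends on its cardinality.

### 4.1. Preliminaries

For a function $f$ and a symmetric kernel $\Gamma$ on $T$, put

$$f[s,t]=\frac{f(s)-f(t)}{|s-t|},\qquad\|f\|=\max|f|+\max_{s\ne t}|f[s,t]|,$$

$$\|\Gamma\|_*=\|t\mapsto\Gamma(t,t)\|+\max_{s\ne t}\frac{|\Gamma(s,s)+\Gamma(t,t)-2\Gamma(s,t)|}{|s-t|^2}.$$

Note that $\|f\otimes g+g\otimes f\|_*\le C\|f\|\|g\|$. The next two lemmas are proved in the Appendix.

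**LEMMA 4.1.** *Let $(\xi_u,Y_u)$ be independent pairs, with $\xi_u$ real and $Y_u$ centered in $C^2(Q)$. If $G'$ is centered Gaussian with the covariance of $\sum Y_u$, then $\mathbb E\|G'\|^2\le C\sum\mathbb E\|Y_u\|_{C^2}^2$. Moreover,*

$$\mathbb E\Big\|\sum\{\xi_uY_u\otimes Y_u-\mathbb E(\xi_uY_u\otimes Y_u)\}\Big\|_*\le C\Big(\sum\mathbb E\,\xi_u^2\|Y_u\|_{C^2}^4\Big)^{1/2}.$$

**LEMMA 4.2.** *Let the field $G'$ be a linear function of a standard normal vector $N$, with $c\le\operatorname{Var}G'(t)\le C$ and $\operatorname{Var}G'[s,t]\le C$. Let $Y$ be a seminorm of $N$ with $\mathbb EY\le C$. For all nonempty $S\subset T$, $z\in\mathbb R^T$, $\varepsilon>0$ and $y\ge0$,*

$$\mathbb P\big(|\max_S(G'-z)|\le\varepsilon,\ Y\ge y\big)\le C\varepsilon e^{-cy^2}.$$

### 4.2. Normal approximation for all boundaries

Here (C2) is relaxed to

$$\operatorname{Var}Z(t)\ge1/K,\qquad\operatorname{Var}\{Z(s)-aZ(t)\}\ge|s-t|^2/K\qquad(s,t\in T,\ a\in\mathbb R). \tag{4.1}$$

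Since $\operatorname{Var}Z[s,t]\le C$, this is equivalent, up to the constant, to

$$\operatorname{Var}\{\alpha Z(t)+\alpha'Z[s,t]\}\ge c(\alpha^2+\alpha'^2). \tag{4.2}$$

If $T$ is a single point, take $\alpha'=0$.

**THEOREM 4.3.** *If (4.1) holds and $\mathbb E\|X_u\|_{C^2}^4\le K$ for all $u$, then*

$$\sup_{z\in\mathbb R^T}|\mathbb P(Z\le z)-\mathbb P(G\le z)|\le Cn^{-1/2}.$$

Let $G_u$ be independent centered Gaussian fields with the covariances of the $X_u$. Write $X_A=\sum_{u\in A}X_u$ and $G_A=\sum_{u\in A}G_u$. In the Appendix we partition the indices into *groups* of size at most $C$, such that the sum over each group satisfies (4.2) with a smaller $c$. Thus $k^{-1/2}G_A$ satisfies (4.2) whenever $A$ is a union of $k$ groups.

Call $H:\mathbb R^T\to\mathbb R$ smooth if it and all its derivatives are bounded. Put $H*V=\mathbb EH(\cdot-V)$ and $D^2H[\Gamma]=\sum_{s,t}\Gamma(s,t)\partial_s\partial_tH$, and define

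$$\|H\|_0=\sup_z|H|,\qquad\|H\|_1=\sup_{z,\ \|f\|\le1}|\partial_fH|,\qquad\|H\|_2=\sup_{z,\ \|\Gamma\|_*\le1}|D^2H[\Gamma]|.$$

Convolution does not increase these seminorms. Landau's inequality, applied along lines, gives

$$\|H\|_1\le C(\|H\|_0\|H\|_2)^{1/2}. \tag{4.3}$$

**LEMMA 4.4.** *For smooth $H$ and any index set $A$, $\|H*X_A-H*G_A\|_0\le C|A|^{1/2}\|H\|_2$.*

PROOF. Let $N$ be standard normal. Put $q(w)=\mathbb E(N-w)_+-(1-w)_+$ for $w\ge0$ and $q(w)=\mathbb E(w-N)_+$ for $w<0$. Then $|q|\le C\phi$ and $\int q=0$. By Taylor's formula, $\mathbb Eg(N)-g(1)=\int qg''$ whenever $g''$ is bounded and $g'(0)=0$.

Take standard normal $N_u$ and Bernoulli$(r)$ variables $I_u$, all independent of each other and of the $X_u$. Set $V_r=\sum_{u\in A}(1-I_u+I_uN_u)X_u$. Let $g_u(w)$ be $\mathbb EH(z-V_r)$ with the multiplier of $X_u$ fixed at $w$. Since $X_u$ is centered, $g_u'(0)=0$. Therefore

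$$\frac d{dr}\mathbb EH(z-V_r)=\sum_{u\in A}\int qg_u''=\mathbb E\,D^2H(z-V_r)\Big[\sum_{u\in A}\xi_uX_u\otimes X_u\Big],\qquad\xi_u=\frac{I_u\,q(N_u)}{r\,\phi(N_u)}.$$

The $\xi_u$ are centered and independent of the $X_u$, and $\mathbb E\xi_u^2\le C/r$. By Lemma 4.1 the derivative is at most $C(|A|/r)^{1/2}\|H\|_2$ in absolute value. Integration over $r\in(0,1)$ replaces $X_A$ by $V_1=\sum N_uX_u$ at the required cost.

Given the $X_u$, the field $V_1$ is Gaussian with covariance $\sum X_u\otimes X_u$. Interpolate linearly between this covariance and that of $G_A$. The remaining error is then at most $\frac12\|H\|_2\,\mathbb E\|\sum(X_u\otimes X_u-\mathbb EX_u\otimes X_u)\|_*$, and Lemma 4.1 applies again. □

Let $\eta_0$ and $\eta_t$, $t\in T$, be independent, with a fixed $C^\infty$ density supported in $[-1,1]$ and distribution function $\chi$. For a scale $\lambda>0$, chosen below, and a random field $V$, define

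$$F_V(z)=\mathbb P\big(V(t)+\lambda(\eta_0+\eta_t)\le z_t\ \text{for all }t\big)=\mathbb E\prod_{t\in T}\chi\Big(\frac{z_t-V(t)}\lambda-\eta_0\Big).$$

The next lemma is uniform in $\lambda$.

**LEMMA 4.5.** *Let $A$ be a union of $k$ groups, let $F=F_V$ for some $V$, and let $H$ be smooth. Then*

$$\|F*G_A\|_2\le C\|H*G_A\|_2+Ck^{-1/2}\|F-H\|_1.$$

PROOF. Let $g=k^{-1/2}G_A$, with standard deviation $\sigma(t)$ and correlation $\rho(s,t)$. Then $\mathbb E\|g\|^2$, $\|\sigma\|$ and $\|1/\sigma\|$ are bounded, and $1-\rho(s,t)^2\ge c|s-t|^2$. Also $1+\rho\ge c$, because $\rho(s,t)\le0$ forces $|s-t|\ge c$.

For a random function $v$ that is linear in $g$, put $\Gamma_v=\mathbb E(g\otimes v+v\otimes g)$. Let $\mathcal D(H)$ be the supremum of $|D^2H(z)[\Gamma_v]|$ over $z$ and over such $v$ with $\mathbb E\|v\|^2\le1$. Gaussian integration by parts gives $D^2(H*G_A)(z)[\Gamma_v]=-2k^{-1/2}\mathbb E\,\partial_vH(z-G_A)$. Hence, for every smooth $H$,

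$$\mathcal D(H)\le C\|H\|_2,\qquad\mathcal D(H*G_A)\le2k^{-1/2}\|H\|_1.$$

Now $\mathcal D$ is a seminorm, and $F*G_A$ is again of the form $F_V$. So it suffices to prove $\|F\|_2\le C\mathcal D(F)$ for every $F=F_V$.

For $t_1,t_2\in T$ put

$$\zeta=\frac{g(t_1)}{\sigma(t_1)}+\frac{g(t_2)}{\sigma(t_2)},\qquad a(t)=\frac{\mathbb E\,\zeta g(t)}{\sigma(t)},\qquad v=\sigma\zeta-ag.$$

Then $\mathbb E\|v\|^2\le C$ and

$$\Gamma_v(s,t)=\sigma(s)\sigma(t)\{a(s)+a(t)\}\{1-\rho(s,t)\}.$$

We have $\|a\|\le C$ and $a(t_1)=a(t_2)=1+\rho(t_1,t_2)\ge c$. Let $S$ consist of the points of $T$ within a small constant distance of $t_1$ or $t_2$. Then $\Gamma_v$ vanishes on the diagonal and is at least $c|s-t|^2$ on $S\times S$.

Let $F_S$ be the limit of $F$ as the coordinates outside $S$ tend to $+\infty$. The product formula shows that the derivatives converge too, and that $0\le\partial_s\partial_tF\le\partial_s\partial_tF_S$ for distinct $s,t\in S$. Hence

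$$\sum_{s,t\in S}|s-t|^2\partial_s\partial_tF\le C\,D^2F_S[\Gamma_v]\le C\mathcal D(F).$$

A bounded number of sets $S\times S$ cover $T\times T$, so the same bound holds for the sum over $T\times T$.

Finally, let $\|\Gamma\|_*\le1$ and take $v(t)=\Gamma(t,t)g(t)/(2\sigma(t)^2)$. Then $\mathbb E\|v\|^2\le C$, and $\Gamma-\Gamma_v$ has zero diagonal and bounded norm. Thus $|(\Gamma-\Gamma_v)(s,t)|\le C|s-t|^2$, which gives $|D^2F[\Gamma]|\le C\mathcal D(F)$. □

Since $F_V$ is increasing, $\|F_V\|_1\le\sup\partial_{\mathbf 1}F_V$. For a union $A$ of $k\ge2$ groups we get

$$\|F_{G_A}\|_1\le Ck^{-1/2},\qquad\|F_{G_A}\|_2\le C/k. \tag{4.4}$$

The first bound follows from Lemma 4.2. For the second, split $A$ in half and use Lemma 4.5 with $H=0$.

PROOF OF THEOREM 4.3. We show by induction on $\ell$ that, for a large constant $M\ge4$ and every union $A$ of $\ell$ groups,

$$\sup_z|\mathbb P(X_A\le z)-\mathbb P(G_A\le z)|\le M\ell^{-1/2}. \tag{4.5}$$

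This is trivial for $\ell\le M^2$. Otherwise take $\lambda=M^{1/2}$. The constants $C$ below do not depend on $M$.

Number the groups of $A$, and let $(i,j]$ denote the union of groups $i+1,\dots,j$. Put $F^j=F_{X_{(j,\ell]}}$ and $\bar F^j=F_{G_{(j,\ell]}}$. For $1\le j\le\ell/2$,

$$\|F^j-\bar F^j\|_0\le2M\ell^{-1/2},\qquad\|F^j\|_1+\|\bar F^j\|_1\le CM^{1/2}\ell^{-1/2},\qquad\|\bar F^j\|_2\le C/\ell.$$

The first bound follows from the induction hypothesis and the third from (4.4). For the second, differentiate the density of $\eta_0$ to get $|\partial_{\mathbf 1}(F^j-\bar F^j)|\le C\lambda^{-1}M\ell^{-1/2}$, and use (4.4).

Put $H_k=F^k*G_{(0,k]}$, and let $k^*$ be the largest power of two not exceeding $\ell/2$. We pass through $k=0,2,4,8,\dots,k^*,\ell$. The first step replaces a bounded number of summands, so $\|H_0-H_2\|_0\le C\|F^2\|_1\le CM^{1/2}\ell^{-1/2}$.

Consider the step from $k$ to $2k\le k^*$. Lemma 4.5 with $H=0$ bounds the second seminorms of $F^{2k}*G_{(0,k/2]}$ and $\bar F^{2k}*G_{(0,k/2]}$ by $CM^{1/2}(k\ell)^{-1/2}$. By (4.3),

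$$\|(F^{2k}-\bar F^{2k})*G_{(0,k/2]}\|_1\le CM^{3/4}\ell^{-1/2}k^{-1/4}.$$

Apply Lemma 4.5 to these two functions and the groups $(k/2,k]$. This gives

$$\|F^{2k}*G_{(0,k]}\|_2\le C/\ell+CM^{3/4}\ell^{-1/2}k^{-3/4}.$$

Lemma 4.4, for the groups $(k,2k]$, now yields

$$\|H_k-H_{2k}\|_0\le Ck^{1/2}/\ell+CM^{3/4}\ell^{-1/2}k^{-1/4}.$$

For the last step, Lemma 4.4 with $H=F_{G_{(0,k^*]}}$ and (4.4) give $\|H_{k^*}-H_\ell\|_0\le C\ell^{-1/2}$.

Summing the geometric series gives $\|F_{X_A}-F_{G_A}\|_0\le CM^{3/4}\ell^{-1/2}$. The smoothing noise is at most $2\lambda$ in absolute value. By monotonicity and Lemma 4.2, removing it costs $C\lambda\ell^{-1/2}$. The left side of (4.5) is therefore at most $CM^{3/4}\ell^{-1/2}$, and the induction closes for large $M$. □

### 4.3. Change of measure

Let $L$ be a linear combination of the evaluations $e_t(f)=f(t)$, $t\in T$, and let $|L|$ be its norm as a functional on $C^2(Q)$. Put

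$$\Psi(L)=\log\mathbb Ee^{L(Z)},\qquad\Omega(L)=\Psi(L)-\tfrac12\operatorname{Var}L(Z),\qquad d\mathbb P_L=e^{L(Z)-\Psi(L)}d\mathbb P.$$

The same definitions make sense for any functional of norm at most $c\sqrt n$. The $X_u$ remain independent under $\mathbb P_L$.

**LEMMA 4.6.** *Assume (C1) and (4.1), and let $|L|\le c\sqrt n$.*

*(a) The derivatives of $\Omega$ satisfy $\|D^j\Omega(L)\|\le C|L|^{3-j}/\sqrt n$ for $j=0,1,2$.*

*(b) Under $\mathbb P_L$ the summands $X_u-\mathbb E_LX_u$ satisfy (C1) and (4.1), with a larger constant.*

*(c) A centered Gaussian field $\tilde G$ with the $\mathbb P_L$-covariance of $Z$ can be constructed, jointly Gaussian with $G$, so that $\mathbb E\|\tilde G-G\|\le C|L|/\sqrt n$.*

PROOF. The likelihood ratio $\ell_u$ of the $u$th summand satisfies

$$|\ell_u^{1/2}-1|\le|\ell_u-1|\le C|L|n^{-1/2}\exp\{\|X_u\|_{C^2}/(4K)\}.$$

This gives the moment condition in (b). The form $D^3\Omega(L)$ is a sum of $n$ tilted third cumulants, each of norm $O(n^{-3/2})$. Since $\Omega$ and its first two derivatives vanish at zero, (a) follows. The case $j=2$ shows that (4.2) is preserved, which completes (b).

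For (c), take independent random signs $\varepsilon_u$, and give $(G,\tilde G)$ the joint covariance under $\mathbb P$ of

$$n^{-1/2}\sum\varepsilon_u\big(X_u,\ \ell_u^{1/2}(X_u-\mathbb E_LX_u)\big).$$

Then apply Lemma 4.1 to the difference of the two components. □

**LEMMA 4.7.** *Assume (C1) and (4.1). If $|L|\le C$ and $n$ exceeds a constant, then for all $z\in(-\infty,\infty]^T$,*

$$\big|\mathbb E[e^{L(Z)};Z\le z]-\mathbb E[e^{L(G)};G\le z]\big|\le Cn^{-1/2}.$$

PROOF. By Lemma 4.6(a), $\mathbb Ee^{L(Z)}$ and $\mathbb Ee^{L(G)}$ are bounded and differ by $O(n^{-1/2})$. The tilted means of $Z$ and $G$ also differ by $O(n^{-1/2})$, uniformly on $T$. By (b) and Theorem 4.3, we may replace $Z$ under $\mathbb P_L$ by $\mathbb E_LZ+\tilde G$. By (c), this field is uniformly within $C(1+Y)n^{-1/2}$ of a copy of the tilted $G$, where $Y=\sqrt n\|\tilde G-G\|$. Apply Lemma 4.2 on each event $\{i\le Y<i+1\}$ and sum over $i$. □

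Assume now (C1), (C2) and $0<x\le c\sqrt n$. Since $\psi_t(h)=h^2/2+\Omega(he_t)$, Lemma 4.6(a) gives, for $0\le h\le2x$,

$$\psi_t''(h)=1+O(\kappa),\qquad|\psi_t'(h)-\psi_s'(h)|\le C\kappa x|t-s|.$$

Hence the solution $h_t$ of $\psi_t'(h)=x$ satisfies

$$h_t=x\{1+O(\kappa)\},\qquad|h_t-h_s|\le C\kappa x|t-s|,\qquad b(t)=x\{1+O(\kappa)\}. \tag{4.6}$$

**LEMMA 4.8.** *Fix $\tau\in T$, let $L=h_\tau e_\tau$, and put*

$$\mu(t)=x-\mathbb E_LZ(t),\qquad\mu_G(t)=b(t)-b(\tau)R(t,\tau).$$

*If $J(t)\ge J(\tau)$, then $\mu(t)=\mu_G(t)\{1+O(\kappa)\}$ and $\mu_G(t)\ge cx|t-\tau|^2$.*

PROOF. With $L'=h_te_t$, the definitions give the identity

$$h_t\mu(t)=J(t)-J(\tau)+\{\Psi(L')-\Psi(L)-D\Psi(L)[L'-L]\}.$$

By (4.6), $|L'-L|\le Cx|t-\tau|$. By Lemma 4.6(a) and (C2), the term in braces is

$$\tfrac12(h_t-h_\tau)^2+h_th_\tau(1-R(t,\tau))+O(\kappa x^2|t-\tau|^2)=x^2(1-R(t,\tau))\{1+O(\kappa)\}.$$

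On the other hand,

$$\mu_G(t)=\frac{2\{J(t)-J(\tau)\}}{b(t)+b(\tau)}+b(\tau)(1-R(t,\tau)).$$

All terms are nonnegative. So both $\mu(t)$ and $\mu_G(t)$ equal $x^{-1}\{J(t)-J(\tau)\}+x(1-R(t,\tau))$ up to a factor $1+O(\kappa)$. □

### 4.4. Localization and comparison

Let $1\le x\le c\sqrt n$. Let $T_1,T_2,\dots$ be the nonempty intersections of $T$ with the closed cubes of a grid of side $1/x$. Let $\tau_k$ minimize $J$ on $T_k$, and order the cells so that $J(\tau_1)\ge J(\tau_2)\ge\cdots$.

We first show that

$$\sum_ke^{-J(\tau_k)}\le Cx\,p_G. \tag{4.7}$$

Let $A_k=\{G(\tau_k)>b(\tau_k)\}$. If $b(\tau_k)\le b(\tau_l)$, then, since $\bar\Phi(y)e^{y^2/2}$ is decreasing,

$$\mathbb P(A_k\cap A_l)\le\mathbb P\{G(\tau_k)+G(\tau_l)>2b(\tau_k)\}\le\mathbb P(A_k)e^{-cx^2|\tau_k-\tau_l|^2}.$$

So $\mathcal N=\sum1_{A_k}$ satisfies $\mathbb E\mathcal N^2\le C\mathbb E\mathcal N$. By the Cauchy–Schwarz inequality $p_G\ge c\mathbb E\mathcal N$, which is (4.7). This argument also applies to compact $T$.

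Fix $k$. Write $\tau=\tau_k$, $h=h_\tau$, $L=he_\tau$ and $S=T_1\cup\dots\cup T_{k-1}$. For a boundary $z$ put

$$\mathcal C(z)=\{f:\ f\le z\text{ on }S,\ \ f(t)>z(t)\text{ for some }t\in T_k\}.$$

With $U=Z-\mathbb E_LZ$, tilting gives

$$\begin{aligned}\mathbb P(Z\in\mathcal C(x))&=e^{-J(\tau)}\,\mathbb E_L[e^{-hU(\tau)};U\in\mathcal C(\mu)],\\ \mathbb P(G\in\mathcal C(b))&=e^{-J(\tau)}\,\mathbb E[e^{-b(\tau)G(\tau)};G\in\mathcal C(\mu_G)].\end{aligned} \tag{4.8}$$

By the ordering, Lemma 4.8 applies throughout $S\cup T_k$. In particular $\mu,\mu_G\ge0$ there. Let $\tilde G$ be as in Lemma 4.6(c).

**LEMMA 4.9.** $\big|\mathbb E_L[e^{-hU(\tau)};U\in\mathcal C(\mu)]-\mathbb E[e^{-h\tilde G(\tau)};\tilde G\in\mathcal C(\mu)]\big|\le Cn^{-1/2}$.

PROOF. Let $N_0=\{\tau\}$. For $j\ge1$ let $N_j$ be a maximal $(2^{-j}/x)$-separated subset of $T_k$, so that $|N_j|\le C2^{jd}$. Put $\varepsilon_j=2^{-j/2}/x$, and list the pairs $(j,t)$, $t\in N_j$, in order of increasing $j$.

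Every $f\in\mathcal C(\mu)$ is positive somewhere on $T_k$. Hence there is a first pair with $f(t)>-\varepsilon_j$. This partitions $\mathcal C(\mu)$ into sets $\mathcal C_{j,t}$.

Let $j\ge1$, let $t'\in N_{j-1}$ be nearest to $t$, and put $a=2^jx$. On $\mathcal C_{j,t}$ we have $f(t')\le-\varepsilon_{j-1}$. The functional

$$L_1(f)=h\{f(t)-f(\tau)\}+a\{f(t)-f(t')\}$$

has norm at most $C$, and

$$e^{-hf(\tau)}=\omega_j\,e^{L_1(f)}\,e^{-(h+a)(f(t)+\varepsilon_j)}\,e^{a(f(t')+\varepsilon_{j-1})},$$

where $\omega_j=e^{(h+a)\varepsilon_j-a\varepsilon_{j-1}}\le C\exp(-c2^{j/2})$.

On $\mathcal C_{j,t}$, the product of the last two factors is the probability that

$$f(t)+\varepsilon_j\le E_1/(h+a)\quad\text{and}\quad f(t')+\varepsilon_{j-1}>-E_2/a,$$

for independent standard exponential $E_1,E_2$. For fixed $E_1,E_2$, the indicator that these inequalities hold and $f\in\mathcal C_{j,t}$ is a signed sum of at most eight indicators of sets $\{f\le z\}$. Apply Lemma 4.7 to the field $U$ under $\mathbb P_L$ and the functional $L_1$. This is permitted because $n\ge c^{-2}$ is large. It bounds the contribution of $\mathcal C_{j,t}$ by $C\omega_jn^{-1/2}$.

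For $j=0$ the same argument works with $a=0$, $L_1=0$ and no condition at $t'$. The lemma follows since $\sum_j2^{jd}\omega_j\le C$. □

**LEMMA 4.10.** $\big|\mathbb E[e^{-h\tilde G(\tau)};\tilde G\in\mathcal C(\mu)]-\mathbb E[e^{-b(\tau)G(\tau)};G\in\mathcal C(\mu_G)]\big|\le Cn^{-1/2}$.

PROOF. Let $\tilde R$ be the covariance of $\tilde G$, and let $\sigma^2=\tilde R(\tau,\tau)$. By Lemma 4.6(a), $\|\tilde R(\cdot,\tau)-R(\cdot,\tau)\|\le C\kappa$. With an independent standard normal $\zeta$, replace the coupled fields by

$$G+(\zeta-G(\tau))R(\cdot,\tau),\qquad\tilde G+(\sigma\zeta-\tilde G(\tau))\tilde R(\cdot,\tau)/\sigma^2.$$

Neither marginal law changes. Now $G(\tau)=\zeta$ and $\tilde G(\tau)=\sigma\zeta$, and the seminorm $Y=\|G\|+\kappa^{-1}\|\tilde G-G\|$ has $\mathbb EY\le C$.

Consider the events $B_{ij}=\{i\le Y<i+1,\ j\le x\zeta<j+1\}$, for integers $i\ge0$ and $j$. If either crossing event occurs, one of the fields is positive somewhere on $T_k$, so $x\zeta\ge-CY$. Thus only $j\ge-C(i+1)$ matters.

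For such $j$, the weights $e^{-h\sigma\zeta}$ and $e^{-b(\tau)\zeta}$ are at most $Ce^{Ci-|j|/2}$ on $B_{ij}$. They differ by at most $C\kappa(1+|j|)e^{Ci-|j|/2}$. Lemma 4.2 gives $\mathbb P(B_{ij})\le Cx^{-1}e^{-ci^2}$. Changing the weight therefore costs $C\kappa/x=Cn^{-1/2}$.

It remains to change the event. For $t\in S\cup T_k$ and $r=|t-\tau|$,

$$|G(t)|\le|\zeta|+Yr,\qquad|\tilde G(t)-G(t)|\le C\kappa(|\zeta|+Yr).$$

Suppose that $G(t)>\mu_G(t)$ or $\tilde G(t)>\mu(t)$. By Lemma 4.8, $cxr^2\le\mu_G(t)\le C(|\zeta|+Yr)$, whence $\mu_G(t)+Yr\le C(|\zeta|+Y^2/x)$. At such a point, on $B_{ij}$,

$$|(\tilde G-\mu)(t)-(G-\mu_G)(t)|\le\varepsilon_{ij}:=C\kappa x^{-1}(1+|j|+i^2).$$

So if exactly one crossing event occurs, the maximum of $G-\mu_G$ over $S$ or over $T_k$ lies in $[-\varepsilon_{ij},\varepsilon_{ij}]$. By Lemma 4.2, the cost is at most $C\sum_{i,j}\varepsilon_{ij}e^{Ci-|j|/2-ci^2}\le Cn^{-1/2}$. □

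We can now remove the restriction to finite sets and state the main result.

**THEOREM 4.11.** *Let $T$ be any nonempty closed subset of $Q$, and assume (C1) and (C2). There are $c,C>0$, depending only on $d$ and $K$, such that for $0\le x\le c\sqrt n$,*

$$\left|\frac{\mathbb P(\max_TZ\ge x)}{\mathbb P(\max_T(G-b)\ge0)}-1\right|\le C\,\frac{1+x}{\sqrt n}.$$

PROOF. Let $x>1$ and let $T$ be finite. Sum (4.8) over the cells and use Lemmas 4.9 and 4.10 and then (4.7):

$$\big|\mathbb P(\max Z>x)-\mathbb P(\max(G-b)>0)\big|\le Cn^{-1/2}\sum_ke^{-J(\tau_k)}\le C\kappa\,p_G.$$

For general $T$, pass to the limit along increasing finite sets with dense union. Lemma 4.2 with $y=0$ also passes to the limit. Hence $\max(G-b)$ has no atoms, and, since $\partial J/\partial x=h_t$, the probability $p_G$ is continuous in $x$. Letting the threshold increase to $x$ gives the assertion with weak inequalities.

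For $x\le1$, (4.6) gives $b=x+O(n^{-1/2})$ and $p_G\ge\bar\Phi(2)$. The result then follows from Theorem 4.3 and Lemma 4.2 by the same limits. □

### 4.5. Evaluation for convex sets

**THEOREM 4.12.** *Assume (C1)–(C3) and $1\le x\le c\sqrt n$. Then (1.2) has relative error $O(\kappa+e^{-cx^2})$, and (1.3) has relative error $O(\kappa+x^{-2})$. If also $x\le n^{1/4}$, then (1.4) has relative error $O(x^4/n+x^{-2})$.*

PROOF. By Theorem 4.11 we may work with $p_G$. We begin with some estimates.

By Lemma 4.6(a), for $0\le h\le2x$, a derivative of $\psi_t(h)-h^2/2$ of total order at most two, with $j$ differentiations in $h$, is $O(\kappa x^{2-j})$. Implicit differentiation gives $\dot h_t=O(\kappa x)$ and $\dot J,\ddot J=O(\kappa x^2)$. Hence

$$\|b-x\|_{C^2}\le C\kappa x. \tag{4.9}$$

If $\pi(y)\in T_k$, then $w=x(y-\tau_k)+\dot b(\tau_k)+O(1)$. So (4.7) gives

$$\int_{\mathbb R^d}e^{-J(t)-c|w|^2}dy+\int_Te^{-J}dt\le Cx^{1-d}p_G. \tag{4.10}$$

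By (C2), $cI\le\Lambda\le CI$. By (C3) and the argument of Lemma 4.1, $G$ has $C^2$ paths and $\mathbb E\|G\|_{C^2}\le C$. Gaussian regression gives

$$G=G(t)R(\cdot,t)+\langle\partial_tR(\cdot,t),\Lambda(t)^{-1}\dot G(t)\rangle+G_t^\perp, \tag{4.11}$$

where the three terms are independent and $\|G_t^\perp\|_{C^2}$ has uniformly sub-Gaussian tails. Expanding $\psi_t$ about $h=x$ gives

$$J(t)=x^2/2+\delta(t)+\tfrac12r_n(t)^2\{1+O(\kappa)\},\qquad r_n(t)=O(\kappa x). \tag{4.12}$$

The map $\pi$ is the 1-Lipschitz gradient of a convex function. Thus almost everywhere $\Pi$ is symmetric with $0\le\Pi\le I$. In an eigenbasis of $\Pi$, $\det(I-\Pi+A\Pi)$ is a convex combination of $1$ and the principal minors of $A$. It is therefore positive when $A$ is positive definite.

*Formula (1.2).* Let $f=G-b$ and $\Xi(y)=x(y-\pi(y))-\dot f(\pi(y))$. The zeros of $\Xi$ correspond one to one to the points $t\in T$ at which $\dot f(t)$ lies in the outer normal cone. Every maximizer of $f$ is such a point. Consider only the zeros with $f(t)\ge0$. Call one *good* if

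$$G(t)\le(1+\gamma)x\quad\text{and}\quad\|G-G(t)R(\cdot,t)\|_{C^2}\le\gamma x,$$

and *bad* otherwise.

There is a constant $r_0$ such that the Hessian of $R(\cdot,t)$ is at most $-cI$ within distance $r_0$ of $t$. Beyond that distance, $R(\cdot,t)\le1-cr_0^2$. Take $\gamma$, and then the bound on $\kappa$, small. If there is a good zero at $t$, then $f$ has negative definite Hessian on the convex set $T\cap B(t,r_0)$ and is negative elsewhere on $T$. That zero is then the only one with $f\ge0$, and the Jacobian of $\Xi$, if defined there, is positive.

Suppose for the moment that $\Xi$ has a nonsingular derivative at every zero. Let $\mathcal X$ count the zeros with $f\ge0$, each with the sign of its Jacobian. By the preceding paragraph,

$$|\mathcal X-1\{\max f\ge0\}|\le2\,\#\{\text{bad zeros}\}. \tag{4.13}$$

The area formula [10] states that $\int g\,|\det D\Xi|\,dy=\int\sum_{\Xi(y)=v}g(y)\,dv$ for Lipschitz $\Xi$ and measurable $g\ge0$. Replacing $b$ by $b-\langle v,\cdot\rangle$ replaces $\Xi$ by $\Xi-v$. Take expectations in the area formula, with an arbitrary test function of $v$ included in $g$. This shows that, for almost every $v$, the perturbed problem has the following properties.

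- Almost surely all zeros are nonsingular.
- $\mathbb E\mathcal X$ equals (1.2).
- The expected number of bad zeros is the same integral, with the absolute value of the determinant and the indicator of badness.

By (4.11), badness forces $G(t)>(1+\gamma)x$, or $|w|\ge c\gamma x$, or $\|G_t^\perp\|_{C^2}\ge\gamma x/2$. The determinant is at most $C(x+|G(t)|+|w|+\|G_t^\perp\|_{C^2})^d$ in absolute value, and $\int e^{-c|w|^2}dy\le C$. So the expected number of bad zeros is at most

$$Cx^C\exp(-x^2/2+C\kappa x^2-c\gamma^2x^2).$$

Since $p_G\ge cx^{-1}\exp(-x^2/2-C\kappa x^2)$, this is at most $Ce^{-cx^2}p_G$ when $\kappa$ is small. These estimates use only (4.9), so they are uniform for small $v$. Both $p_G$ and (1.2) are continuous in $v$. Taking expectations in (4.13) and letting $v\to0$ proves the first assertion.

*Formula (1.3).* Condition on $G(t)\ge b(t)$ and $\dot G(t)=w$, and write $(\ddot b-\ddot G)(t)/x=\Lambda(t)+\Delta$. The overshoot $G(t)-b(t)$ is $O(1/x)$ in every $L^m$. By (4.9) and (4.11),

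$$\mathbb E\Delta=O(\kappa+x^{-2}+|w|/x),\qquad\mathbb E|\Delta|^m=O\big((\kappa+x^{-1}+|w|/x)^m\big)\quad(2\le m\le d).$$

On $T$ we have $|w|/x\le C\kappa$. Expanding the determinant and using (4.10), we see that (1.2) and (1.3) differ by at most

$$C(\kappa+x^{-2})p_G+Cx^{d-2}\int_{T^c}e^{-J(t)-c|w|^2}dy. \tag{4.14}$$

If $x\ge n^{1/4}$, (4.10) bounds the last term by $Cp_G/x\le C\kappa p_G$.

Now let $x\le n^{1/4}$, and put $\varepsilon=x^{-1}+\kappa x\le2$. The local Steiner formula [19, Section 4.2] provides measures $\Theta_1,\dots,\Theta_d$ on pairs $(t,\nu)$, consisting of a boundary point and an outer unit normal, such that

$$\int_{T^c}g\,dy=\sum_{j=1}^d\int_0^\infty r^{j-1}\int g(t+r\nu)\,d\Theta_j\,dr.$$

Here $\Theta_1$ is surface measure. Taking for $g$ the indicator of a ball of radius $2a$ shows that the pairs with $t$ in a ball of radius $a$ have $\Theta_j$-measure at most $Ca^{d-j}$.

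Cover $\partial T$, with bounded overlap, by balls centered on it of radius $a=1/(x\varepsilon)\le1$. On each ball $J$ varies by $O(1)$, and by (C3) each meets $T$ in volume at least $ca^d$. Hence $\int e^{-J}d\Theta_j\le C(x\varepsilon)^j\int_Te^{-J}dt$. For $g=e^{-J(t)-cx^2r^2}$, (4.10) then gives

$$\int_0^\infty r^{j-1}\int g\,d\Theta_j\,dr\le C\varepsilon^jx^{1-d}p_G. \tag{4.15}$$

As $w=xr\nu+O(1)$, the last term of (4.14) is at most $C\varepsilon p_G/x=C(x^{-2}+\kappa)p_G$. This proves the second assertion.

*Formula (1.4).* We have $\kappa\le\varepsilon^2\asymp x^{-2}+x^4/n$ and $\dot b=O(\varepsilon)$. By (4.12), $x\bar\Phi(b)=\phi(x)e^{-\delta}\{1+O(\varepsilon^2)\}$. On the interior of $T$, $\Pi=I$ and $w=\dot b$. So that part of (1.3) is the first term of (1.4), up to $O(\varepsilon^2p_G)$.

Outside $T$ we have $\Pi\nu=0$, so $I-\nu\otimes\nu-\Pi$ is positive semidefinite. With $g$ as in (4.15), the Lipschitz vector field $g(y)(y-\pi(y))$ vanishes on $T$ and decays rapidly. Its divergence outside $T$ is $g\operatorname{tr}(I-\nu\otimes\nu-\Pi)+\partial_r(rg)$, and this integrates to zero. Integration by parts in $r$ gives

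$$\int_{T^c}g\operatorname{tr}(I-\nu\otimes\nu-\Pi)\,dy=\sum_j(j-1)\int_0^\infty r^{j-1}\int g\,d\Theta_j\,dr\le C\varepsilon^2x^{1-d}p_G.$$

By this bound and (4.15), each of the following changes to the exterior part of (1.3) costs $O(\varepsilon^2p_G)$: replacing $\Pi$ by $I-\nu\otimes\nu$, replacing $w$ by $xr\nu$, and dropping the terms with $j\ge2$. The determinant becomes $|\Lambda|\langle\nu,\Lambda^{-1}\nu\rangle$, and

$$\int_0^\infty\phi_\Lambda(xr\nu)\,dr=x^{-1}(2\pi)^{-d/2}(\pi/2)^{1/2}\big(|\Lambda|\langle\nu,\Lambda^{-1}\nu\rangle\big)^{-1/2}.$$

This yields the second term of (1.4). □

## 5. Extensions

Theorem 4.11 imposes no regularity on $T$, so it can be combined with any method of evaluating Gaussian crossing probabilities. If the law of $Z(t)$ does not depend on $t$, then $b$ is constant. Every Gaussian tail formula, such as those of [21] for manifolds, then carries over on replacing $x$ by $\sqrt{2J}$, with an additional relative error $O((1+x)/\sqrt n)$. This applies to the stationary sums of [5] that satisfy (C1) and (C2), at all thresholds $o(\sqrt n)$.

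Two cases are not treated. Condition (C2) excludes correlation $-1$, so $\max|Z|$ cannot be handled simply by doubling $T$. When $x$ is a small fixed multiple of $\sqrt n$, (1.1) determines $p$ only up to a factor close to one. By Section 3.1, an asymptotically exact formula there must either exclude or account for lattice effects.

## APPENDIX: REMAINING PROOFS

PROOF OF LEMMA 4.1. Let $g_u$ be independent random functions on a subset of $\mathbb R^{3d}$ of diameter at most $C$. Suppose that $M_u$ bounds both $|g_u|$ and its Lipschitz constant. Symmetrize, condition on the $g_u$, and apply Dudley's entropy bound [13, Chapter 11]. This gives

$$\mathbb E\sup\Big|\sum(g_u-\mathbb Eg_u)\Big|\le C\Big(\sum\mathbb EM_u^2\Big)^{1/2}.$$

Dudley's bound gives the same estimate for the centered Gaussian field with the same covariance. For that field, the $L^1$ and $L^2$ norms of the supremum of the absolute value are comparable.

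For $f\in C^2(Q)$ and $\omega=(s-t)/|s-t|$,

$$f[s,t]=\int_0^1\langle\dot f(t+r(s-t)),\omega\rangle\,dr. \tag{A.1}$$

This is a Lipschitz function of $(s,t,\omega)$, with constant $C\|f\|_{C^2}$. Apply the estimates to $Y_u(t)$, $Y_u[s,t]$, $\xi_uY_u(t)^2$, $\xi_u(Y_u^2)[s,t]$ and $\xi_u(Y_u[s,t])^2$. □

PROOF OF LEMMA 4.2. Split $S$ into a bounded number of sets of small diameter. The maximum is attained on one of them, so it suffices to treat one such set. Standardize the value of $G'$ at one of its points to obtain $\zeta=\langle e,N\rangle$, with $|e|=1$ and $\mathbb E\,\zeta G'(t)\ge c$ on the set.

Given $N'=N-\zeta e$, the condition on the maximum confines $\zeta$ to an interval of length $C\varepsilon$. By Jensen's inequality, $\mathbb EY(N')\le C$ and $Y(e)\le C$. So $Y\ge y$ implies $Y(N')\ge y/2$ or $|\zeta|\ge cy$. The first event is independent of $\zeta$ and has probability at most $Ce^{-cy^2}$, by the tail bound for Gaussian seminorms [13, Chapter 3]. On the second event the density of $\zeta$ is at most $e^{-cy^2}$. □

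CONSTRUCTION OF THE GROUPS. For $\alpha^2+\alpha'^2=1$, let $y_u$ be the standard deviation of $\alpha X_u(t)+\alpha'X_u[s,t]$. Then $y_u\le C$, and $n^{-1}\sum y_u^2\ge c$ by (4.2). Hence at least $c_1n$ indices have $y_u\ge2c_2$.

By (A.1), each $y_u$ is $C$-Lipschitz in $(s,t,\omega,\alpha,\alpha')$. Choose a net of at most $C$ such parameter values, so that passing to the nearest net point changes each $y_u$ by at most $c_2$.

As long as fewer than $c_1n$ indices have been used, form a new group: for each net point, select an index outside the earlier groups with $y_u\ge2c_2$. This produces at least $cn$ groups of bounded size. Each satisfies $\sum y_u^2\ge c_2^2$ at every parameter value. Distribute the unused indices evenly among them. □

## REFERENCES

[1] Aronow, P. M. and Lopatto, P. (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

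[2] Azaïs, J.-M. and Wschebor, M. (2008). A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. *Stochastic Process. Appl.* **118** 1190–1218.

[3] Bentkus, V. (1987). On large deviations in Banach spaces. *Theory Probab. Appl.* **31** 627–632.

[4] Bergström, H. (1944). On the central limit theorem. *Skand. Aktuarietidskr.* **27** 139–153.

[5] Chamandy, N., Worsley, K. J., Taylor, J. and Gosselin, F. (2008). Tilted Euler characteristic densities for central limit random fields, with application to "bubbles". *Ann. Statist.* **36** 2471–2507.

[6] Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* **34** 80–121.

[7] Cheng, D. (2023). The expected Euler characteristic approximation to excursion probabilities of smooth Gaussian random fields with general variance functions. arXiv:2309.05627.

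[8] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[9] Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian approximation: Bootstrap for maxima of sums of independent random vectors. *Ann. Statist.* **48** 3643–3671.

[10] Evans, L. C. and Gariepy, R. F. (1992). *Measure Theory and Fine Properties of Functions.* CRC Press.

[11] Fang, X., Koike, Y., Liu, S.-H. and Zhao, Y.-K. (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. arXiv:2305.17365.

[12] Kuchibhotla, A. K., Mukherjee, S. and Banerjee, D. (2018). High-dimensional CLT: Improvements, non-uniform extensions and large deviations. arXiv:1806.06153.

[13] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

[14] Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

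[15] Nardi, Y., Siegmund, D. O. and Yakir, B. (2008). The distribution of maxima of approximately Gaussian random fields. *Ann. Statist.* **36** 1375–1403.

[16] Petrov, V. V. (1975). *Sums of Independent Random Variables.* Springer.

[17] Rabinowitz, D. and Siegmund, D. (1997). The approximate distribution of the maximum of a smoothed Poisson random field. *Statist. Sinica* **7** 167–180.

[18] Robinson, S. M. (1992). Normal maps induced by linear transformations. *Math. Oper. Res.* **17** 691–714.

[19] Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge Univ. Press.

[20] Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.

[21] Taylor, J., Takemura, A. and Adler, R. J. (2005). Validity of the expected Euler characteristic heuristic. *Ann. Probab.* **33** 1362–1396.
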